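\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\C}{{\mathcal C}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\HH}{{\mathbb H}}

\title{A short construction of the universal Cannon--Thurston map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Leininger, Mj and Schleimer showed that the boundary of the curve complex of a once-punctured surface of genus at
least two is a quotient of the set of filling points on the circle at infinity of the closed surface.  We give a short
proof of their theorem.  Existence of the map, its fibers, its surjectivity and the quotient property all come from one
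proposition about limits of paths of bounded length.  Klarreich's description of the boundary is not used.  We also
deduce that the boundary is locally path-connected.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction.}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{Statement of results.}

Let $S$ be a closed oriented hyperbolic surface with universal covering $p:\HH \to S$.  Mark a point $z \in S$ and
choose a lift $\widetilde z \in \HH$.  The covering group $\pi_1(S)$ acts by point pushing on the curve complex
$\C(S,z)$ of the marked surface.  Kent, Leininger and Schleimer \cite{kls} showed that the curves of $(S,z)$ isotopic
in $S$ to a given simple closed geodesic $v$ span a copy of the tree dual to $p^{-1}(v)$.  Collapsing $\HH$ onto that
tree gives an equivariant map
\[ \Phi_v:\HH \to \C(S,z); \]
see Section \ref{S:regions}.  Write $\A$ for the set of \textit{filling points}: those $x \in \partial \HH$ such that
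every geodesic ray ending at $x$ has projection meeting every simple closed geodesic of $S$.  Our purpose is to give a
short proof of the main theorem of \cite{lms}.

\begin{theorem}[Leininger--Mj--Schleimer] \label{main}
Let $v$ be a simple closed geodesic in $S$.
\begin{enumerate}
\item Exactly one continuous map $\overline \Phi_v:\HH \cup \A \to \overline \C(S,z)$ extends $\Phi_v$, and it is
$\pi_1(S)$--equivariant.
\item Its restriction $\partial \Phi$ to $\A$ is the same for all $v$, has image $\partial \C(S,z)$, and is a quotient
map onto that image.
\item Two different points of $\A$ have the same image exactly when, for some ending lamination $\lambda$ on $S$, they
are the ends of one leaf of $p^{-1}(\lambda)$ or ideal vertices of one of its complementary polygons.
\end{enumerate}
\end{theorem}

The model for this result is the sphere-filling curve of Cannon and Thurston \cite{CT}, which collapses the leaves of
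two laminations.  The map $\partial \Phi$ collapses the leaves of all ending laminations at once.

The proof in \cite{lms} rests on Klarreich's identification of the boundary of a curve complex with a space of
laminations \cite{klarreich}, applied to both $S$ and $(S,z)$.  The maps $\Phi_v$ are first extended over measured
laminations, and the continuity needed is checked with train tracks.  The fibers are found from this extension and
Kra's theorem.  Surjectivity uses the Birman--Series theorem, limit sets in the Thurston boundary, and a length
estimate for subsurface projections.  The quotient property is derived from explicit neighborhood bases.  G\"ultepe,
Leininger and Pho-on \cite{glp} carried the construction over to punctured $S$, again by describing the boundary
through laminations.  Pho-on \cite{phoon} gave an elementary proof of Klarreich's theorem, which simplifies that one
input.

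None of these steps occurs below.  We use the hyperbolicity of $\C(S,z)$, the Birman exact sequence, and textbook facts
about geodesic laminations on the closed surface.  The vertices of $\C(S,z)$ are viewed as convex regions in $\HH$, and
$\A$ becomes the set of ideal points lying in the closure of no region.  A sequence of paths of bounded length
degenerates to a finite chain of minimal laminations.  Either the chain consists of a single ending lamination, or it
can be turned back into a path about three times as long (Proposition \ref{limit}).  The first alternative accounts for
the fibers of $\partial \Phi$.  The second gives existence, and its length bound also shows that $\partial \Phi$ is
onto and closed.

Several ingredients are borrowed, although we include their proofs.  The description of vertices by regions comes from
\cite{kls} and \cite[Section 2]{lms}.  The retraction in Proposition \ref{convex} is that of \cite[Section 3.1]{lms},
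an analogue of Mitra's \cite{mitra}; we apply it to arbitrary convex sets.  Taking Hausdorff limits along paths of
bounded length is the method of Kobayashi \cite{kobayashi} and Luo (see \cite{mm}) for showing that curve complexes
have infinite diameter.  A Hausdorff limit of curves, and the observation about crowns in Lemma \ref{crown}(a), also
appear in the existence proof of \cite[Section 3.2]{lms}.

The two other theorems of \cite{lms} follow quickly.

\begin{theorem} \label{equivariance}
The group $\Mod(S,z)$ preserves $\A$, and $\partial \Phi$ commutes with its actions on $\A$ and $\partial \C(S,z)$.
\end{theorem}

\begin{theorem} \label{connected}
The space $\partial \C(S,z)$ is path-connected, both locally and globally.
\end{theorem}

Theorem \ref{connected} is also a special case of a theorem of Gabai \cite{gabai}.

\subsection{Notation and conventions.}

\subsubsection{Laminations.} \label{S:laminations}

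A \textit{curve in $S$} is a simple closed geodesic, a \textit{multicurve} is a disjoint union of such curves, and all
laminations are nonempty and geodesic.  For $x,y \in \overline \HH = \HH \cup \partial \HH$, the \textit{arc} $[x,y]$
is the geodesic joining them, endpoints included; it may be a single point.  Two arcs or laminations \textit{cross} if
they meet transversely at a point which is not an endpoint.  An arc in $\HH$ is said to cross $\lambda$ if it crosses
$p^{-1}(\lambda)$.

An \textit{ending lamination} is a minimal lamination whose complementary components are all finite-sided ideal
polygons; these are the supports of the filling measured laminations.  We need three standard facts, for which see
\cite[Chapters 3 and 4]{CB} and \cite[Chapter 4]{CEG}.
\begin{enumerate}
\item[(L1)] The space of laminations is compact in the Hausdorff topology.  If $L_n \to L$, each leaf of $p^{-1}(L)$ is
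a limit of leaves of $p^{-1}(L_n)$.  Thus the property of not crossing passes to limits of arcs and laminations.
\item[(L2)] Every lamination contains a minimal one.  A minimal lamination $\lambda$ which is not a curve has no
isolated leaf.  If it is not an ending lamination either, then $S - \lambda$ contains a \textit{crown}: an open annulus
bounded on one side by a curve disjoint from $\lambda$, and on the other by a finite cycle of leaves, each asymptotic
to the next.
\item[(L3)] Every minimal lamination is contained in a Hausdorff limit of curves.
\end{enumerate}

Minimal laminations which meet without crossing share a leaf, and so are equal.  A complete geodesic which does not
cross an ending lamination is a leaf or a diagonal of a complementary polygon, and so its closure meets that
lamination.  Hence \textit{an ending lamination crosses every other minimal lamination}.

\subsubsection{Mapping class groups.}

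Let $\Diff_0(S)$ be the group of diffeomorphisms isotopic to the identity.  Each $f \in \Diff_0(S)$ has a unique lift
$\widetilde f$ commuting with $\pi_1(S)$, and this lift extends by the identity on $\partial \HH$.  Every point of
$\HH$ has the form $\widetilde f(\widetilde z)$.  By the Birman exact sequence \cite{birman}, the classes in the
mapping class group $\Mod(S,z)$ of those $h \in \Diff_0(S)$ that fix $z$ form a copy of $\pi_1(S)$.  Here $h$
corresponds to the element $g$ with $\widetilde h^{-1}(\widetilde z) = g \widetilde z$.  In particular, $h$ is trivial
in $\Mod(S,z)$ if $\widetilde h$ fixes $\widetilde z$.

\subsubsection{Curve complexes.}

The vertices of $\C(S,z)$ are the isotopy classes of essential, nonperipheral simple closed curves in $S - \{z\}$, and
simplices record disjointness.  We measure the distance $d$ in the $1$--skeleton, which is quasi-isometric to the
complex and is hyperbolic by Masur--Minsky \cite{mm}.  Put $(a \cdot b)_o = \frac12 (d(o,a)+d(o,b)-d(a,b))$.
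Hyperbolicity provides an integer $\delta > 0$ with the following property.
\begin{enumerate}
\item[(H1)] If $(a \cdot b)_o \geq t$, then on any geodesics $[o,a]$ and $[o,b]$ the points at distance $t$ from $o$
are within $\delta$ of each other.
\end{enumerate}
This has two familiar consequences, for geodesics between vertices \cite[III.H]{BH}.
\begin{enumerate}
\item[(H2)] $(a \cdot b)_o \leq d(o,[a,b]) \leq (a \cdot b)_o + \delta$.
\item[(H3)] A vertex on one side of a geodesic quadrilateral is within $2\delta$ of a vertex on another side.
\end{enumerate}
A sequence $\{a_n\}$ converges to a point of $\partial \C(S,z)$ if and only if $(a_m \cdot a_n)_o \to \infty$.  Two
such sequences $\{a_n\},\{b_n\}$ have the same limit if and only if $(a_n \cdot b_n)_o \to \infty$.  The space
$\overline \C(S,z) = \C(S,z) \cup \partial \C(S,z)$ is metrizable \cite[Section 3.6]{DSU}, and we fix a metric $D$
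inducing its topology.

%%%%%%%%%%%%%%%%%%%%%%
\section{Curves as regions.}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{A description of $\C(S,z)$ and $\Phi_v$.} \label{S:regions}

Let $m$ be a multicurve in $S$.  A \textit{line of $m$} is a component of $p^{-1}(m)$, and a \textit{region of $m$} is
the closure in $\HH$ of a component of $\HH - p^{-1}(m)$.  Regions are convex and unbounded.  The regions and lines of
$m$ are the vertices and edges of the dual tree $T_m$.  Unless a multicurve is named, a \textit{region} is a region
$U$ of a single curve.  That curve is $p(\partial U)$, and we call it the \textit{curve of $U$}.

To a region $U$ with curve $v$ assign the vertex $f^{-1}(v)$ of $\C(S,z)$, where $f \in \Diff_0(S)$ is chosen with
$\widetilde f(\widetilde z)$ in the interior of $U$.

\begin{lemma} \label{model}
This is a well-defined $\pi_1(S)$--equivariant bijection from the regions to the vertices of $\C(S,z)$.  Under it,
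$d(U,U') \leq 1$ if and only if $U$ meets $U'$ and their curves do not cross.
\end{lemma}

\begin{proof}
Let $f,f'$ be two choices for $U$.  Following $f$ by an isotopy supported away from $v$, we can arrange that
$\widetilde f(\widetilde z) = \widetilde f'(\widetilde z)$ without changing $f^{-1}(v)$.  Then $f^{-1}f'$ is trivial in
$\Mod(S,z)$, so the vertex is well defined.  If $h$ corresponds to $g \in \pi_1(S)$, then
$h(f^{-1}(v)) = (fh^{-1})^{-1}(v)$ and $\widetilde f \widetilde h^{-1}(\widetilde z) = g \widetilde f(\widetilde z)$,
which is equivariance.

An essential nonperipheral curve in $S - \{z\}$ is essential in $S$, so some $f \in \Diff_0(S)$ carries it to a
geodesic.  This gives surjectivity.  If $f^{-1}(v)$ and $f'^{-1}(v')$ are the same vertex, then $v = v'$, and after
preceding $f'$ by an isotopy fixing $z$ we have $f^{-1}(v) = f'^{-1}(v)$ as sets.  Now $\widetilde f' \widetilde
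f^{-1}$ preserves $p^{-1}(v)$ and is the identity at infinity, so it preserves each region of $v$.  This gives
injectivity.

Let $u,u'$ be disjoint representatives of adjacent vertices.  If they are not isotopic in $S$, one $f$ carries them to
disjoint geodesics, and both regions contain $\widetilde f(\widetilde z)$.  Otherwise they bound an annulus containing
$z$, which some $f$ carries to a collar of a geodesic $v$.  Then $\widetilde f(\widetilde z)$ lies in the lifted collar
of a line $\ell$.  Sliding one or the other boundary of the collar onto $v$ leaves this point on one or the other side
of $\ell$, so $u,u'$ correspond to the two regions along $\ell$.  Conversely, the two regions along any line $\ell$
arise in this way, by taking $\widetilde f(\widetilde z) \in \ell$.  Finally, if regions of disjoint curves meet, then
their interiors meet.  One $f$ then serves for both, and gives disjoint representatives.
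\end{proof}

From now on, vertices and regions are identified.  To define $\Phi_v$, fix a collar $N(v)$ of $v$.  Send each component
of $\HH - p^{-1}(N(v))$ to the region of $v$ containing it, and collapse each strip of $p^{-1}(N(v))$ onto the
corresponding edge of $T_v \subset \C(S,z)$, using the coordinate across the collar.  This is the map of
\cite[Section 2.2]{lms}.  We use only that it is continuous and equivariant, and that
\begin{equation} \label{near}
d(\Phi_v(q),U) \leq 1 \quad \mbox{whenever $U$ is a region of $v$ containing $q$.}
\end{equation}

\subsection{Ideal points.}

An \textit{ideal point} of a subset of $\HH$ is a point of $\partial \HH$ in its closure.  A ray from an interior point
of a region to one of its ideal points stays in the interior.  Conversely, a ray missing $p^{-1}(v)$ lies in a region
of $v$.  Therefore
\begin{equation} \label{filling}
\A = \{ x \in \partial \HH \mid x \mbox{ is an ideal point of no region} \}.
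\end{equation}

\begin{lemma} \label{ideal}
Let $x$ be an ideal point of a region $U$ with curve $v$.
\begin{enumerate}
\item[(a)] Every ray ending at $x$ has a tail in a region $U^*$ of $v$ with $d(U,U^*) \leq 1$.
\item[(b)] If $x$ is also an ideal point of a region $U'$, then $d(U,U') \leq 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
A line of $v$ crossed by the ray separates its initial point from $x$, and hence from the interior of $U$.  There are
finitely many such lines, so a tail lies in one region $U^*$ of $v$.  Any line between $U$ and $U^*$ ends at $x$.
Distinct lifts of a closed geodesic share no endpoint, so there is at most one such line.  This proves (a).

For (b), apply (a) to a ray in $U'$, so that $U^* \cap U'$ is unbounded.  If $v$ and the curve $v'$ of $U'$ filled $S$,
their lines would cut $\HH$ into compact polygons, and $U^* \cap U'$ would be one of them.  So some curve $c$ crosses
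neither $v$ nor $v'$.  By Lemma \ref{model}, a region of $c$ containing a point of $U^* \cap U'$ is within $1$ of both
$U^*$ and $U'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{The Cannon--Thurston map.}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{Convex sets.}

For a nonempty convex set $K \subset \HH$, let $\X(K)$ be the set of regions meeting $K$.

\begin{proposition} \label{convex}
Let $U,U' \in \X(K)$, and let $R \geq d(U,U')$ be an integer.  There are regions $U = U_0,\ldots,U_R = U'$ with
\[ d(U_{i-1},U_i) \leq 1 \quad \mbox{and} \quad U_{i-1} \cap U_i \cap K \neq \emptyset \qquad (1 \leq i \leq R). \]
In particular, some geodesic from $U$ to $U'$ has all its vertices in $\X(K)$.
\end{proposition}

\begin{proof}
Let $W$ be a region of a multicurve $m$.  We claim that exactly one region $\rho(W)$ of $m$ meets $K$ and is separated
from $W$ only by lines of $m$ that miss $K$.  To find one, walk in $T_m$ from $W$ toward a region meeting $K$, and stop
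at the first region which meets $K$.  If there were two, a line between them would meet the connected set $K$ and would
separate one of them from $W$.  This proves the claim.

The map $\rho$ fixes $\X(K)$ pointwise and does not change curves.  We show that
\[ d(V,V') \leq 1 \quad \Longrightarrow \quad \rho(V) \cap \rho(V') \cap K \neq \emptyset. \]
By Lemma \ref{model}, applying $\rho$ to a path from $U$ to $U'$, padded with repetitions, will then finish the proof.

Suppose $V,V'$ have different curves $v,v'$.  Then $W = V \cap V'$ is a region of $v \cup v'$.  The region of $v$
containing $\rho(W)$ has the properties defining $\rho(V)$, and likewise for $v'$.  Thus $\rho(V) \cap \rho(V')$
contains $\rho(W)$, which meets $K$.  Suppose instead that $V,V'$ have the same curve.  If a line between them meets
$K$, then $\rho$ fixes both, and both contain that line.  Otherwise $\rho(V) = \rho(V')$.
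\end{proof}

\subsection{Limits of paths.}

The next lemma allows us to trade limiting laminations for curves.

\begin{lemma} \label{crown}
To each minimal lamination $\lambda$ which is not an ending lamination one can assign a curve $c(\lambda)$, equal to
$\lambda$ when $\lambda$ is a curve, so that the following hold.
\begin{enumerate}
\item[(a)] An arc which does not cross $\lambda$ crosses $c(\lambda)$ at most twice.
\item[(b)] If $\lambda$ and $\lambda'$ do not cross, neither do $c(\lambda)$ and $c(\lambda')$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\lambda$ is not a curve, choose a crown by (L2) and let $c(\lambda)$ be the curve bounding it.  Consider a ray
entering the crown from $c(\lambda)$.  Lifted to $\HH$, its distance from the line it started on increases without
bound.  So either it leaves the crown by crossing $\lambda$, or it stays in the crown, runs out between two asymptotic
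leaves, and accumulates on $\lambda$.

If an arc crosses $c(\lambda)$ three times, then at the middle crossing it enters the crown in one of its two
directions.  It must cross $\lambda$ before it returns to $c(\lambda)$.  This gives (a), which is trivial when
$\lambda$ is a curve.

Similarly, a minimal lamination crossing $c(\lambda)$ meets $\lambda$ and differs from it, and so crosses $\lambda$.
If $\lambda'$ does not cross $\lambda$, it therefore does not cross $c(\lambda)$.  The same statement, applied to
$\lambda'$ and the minimal lamination $c(\lambda)$, gives (b).
\end{proof}

Say that regions $U_n$ \textit{approach} $x \in \partial \HH$ if there are points $x_n \in U_n$ with $x_n \to x$.  Every
point is approached by some sequence, and one sequence may approach several points.

\begin{proposition} \label{limit}
Suppose the regions $U_n$ approach $x \in \partial \HH$, and $U_n'$ are regions with $d(U_n',U_n) \leq R$ for a fixed
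integer $R$.
\begin{enumerate}
\item[(a)] If every $U_n'$ is the same region $W$, then $x$ is an ideal point of a region at distance at most $3R+3$
from $W$.
\item[(b)] If $x \in \A$ and the $U_n'$ approach a point $y \in \partial \HH - \{x\}$, then there is an ending
lamination which $[y,x]$ does not cross.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a), let $y \in \HH$ be any point of $W$.  In both cases choose $y_n \in U_n'$ and $x_n \in U_n$ with
$y_n \to y$ and $x_n \to x$.  Proposition \ref{convex}, with $K = [y_n,x_n]$, gives a path of regions
$U_n' = U_{n,0},\ldots,U_{n,R} = U_n$ and points
\[ y_n = q_{n,0},\, q_{n,1},\, \ldots,\, q_{n,R+1} = x_n \quad \mbox{of } [y_n,x_n], \qquad
[q_{n,i},q_{n,i+1}] \subset U_{n,i}. \]
Pass to a subsequence so that, for each $i$, the points $q_{n,i}$ converge to some $q_i \in [y,x]$ and the curves of the
$U_{n,i}$ converge to a lamination.  Let $\lambda_i$ be a minimal sublamination of that limit, and put
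$I_i = [q_i,q_{i+1}]$.  By (L1),
\[ \lambda_i \mbox{ does not cross } I_i, \quad \mbox{and} \quad \lambda_{i-1} \mbox{ does not cross } \lambda_i. \]
An ending lamination crosses every other minimal lamination.  So either all the $\lambda_i$ are the same ending
lamination, or none of them is an ending lamination.  Let $k$ be least with $q_{k+1} = x$.  Since $q_0 = y \neq x$, the
arcs $I_0,\ldots,I_k$ cover $[y,x]$, and $I_k$ contains a ray ending at $x$.

\smallskip
\noindent \textbf{Case (a).}  Here $\lambda_0$ is the curve of $W$, so no $\lambda_i$ is an ending lamination.  The
points $q_0,\ldots,q_k$ lie in $\HH$.  By Lemma \ref{crown}(a), for $i \leq k$ the arc $I_i$ divides into at most three
subarcs, each lying in a region of $c(\lambda_i)$.  List $W$, and then these regions in the order met along
$I_0,\ldots,I_k$.  Consecutive regions in the list have a common point.  Their curves do not cross, by Lemma
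\ref{crown}(b) and because $c(\lambda_0) = \lambda_0$.  By Lemma \ref{model}, the last region is within $3(R+1)$ of
$W$.  It contains a ray ending at $x$.

\smallskip
\noindent \textbf{Case (b).}  If $\lambda_k$ were not an ending lamination, Lemma \ref{crown}(a) would put a ray ending
at $x$ inside a region of $c(\lambda_k)$, contrary to \eqref{filling}.  So all the $\lambda_i$ equal one ending
lamination $\lambda$, and $[y,x]$ can cross $\lambda$ only at the finitely many points $q_i$.  As $\lambda$ has no
isolated leaf, there is no crossing at all.
\end{proof}

\subsection{Existence.}

For each $x \in \partial \HH$, fix half-planes $H_1(x) \supset H_2(x) \supset \cdots$ whose closures form a
neighborhood basis of $x$ in $\overline \HH$.  Any choice of regions $W_k \in \X(H_k(x))$ approaches $x$.  In the other
direction, a sequence approaching $x$ eventually lies in each $\X(H_k(x))$.

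\begin{proposition} \label{converge}
For each $x \in \A$ there is a point $\partial \Phi(x) \in \partial \C(S,z)$ which is the limit of every sequence of
regions approaching $x$.
\end{proposition}

\begin{proof}
Fix a region $W$.  The numbers $d(W,\X(H_k(x)))$ are nondecreasing in $k$.  If they were bounded, Proposition
\ref{limit}(a) would make $x$ an ideal point of a region, contrary to \eqref{filling}.  So they tend to infinity.

Let $U_n$ approach $x$.  Given $k$, Proposition \ref{convex} joins $U_m$ to $U_n$ by a geodesic with vertices in
$\X(H_k(x))$ once $m$ and $n$ are large.  By (H2), $(U_m \cdot U_n)_W \to \infty$, so the sequence converges to a point
of $\partial \C(S,z)$.  Interleaving two such sequences shows that the limit depends only on $x$.
\end{proof}

We record a consequence.  Suppose $x_n \in \A$ and $x_n \to x \in \partial \HH$.  By going far enough along a sequence
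approaching $x_n$, for each $n$, we find regions $U_n$ such that
\begin{equation} \label{diagonal}
\mbox{the $U_n$ approach $x$} \quad \mbox{and} \quad D(U_n,\partial \Phi(x_n)) \to 0.
\end{equation}

\begin{theorem} \label{existence}
The map $\overline \Phi_v$ equal to $\Phi_v$ on $\HH$ and to $\partial \Phi$ on $\A$ is continuous.
\end{theorem}

\begin{proof}
Only continuity at a point $x \in \A$ is in question.  For sequences in $\HH$ tending to $x$, it follows from
\eqref{near} and Proposition \ref{converge}.  For sequences in $\A$, it follows from \eqref{diagonal} and Proposition
\ref{converge}.
\end{proof}

\subsection{Fibers.}

\begin{proposition} \label{fibers}
If $\lambda$ is an ending lamination, then the ideal points of any one leaf or complementary polygon of
$p^{-1}(\lambda)$ lie in $\A$ and have a common image under $\partial \Phi$.  Every pair of distinct points
$x,y \in \A$ with $\partial \Phi(x) = \partial \Phi(y)$ arises in this way.
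\end{proposition}

\begin{proof}
Each half-leaf of $\lambda$ is dense in $\lambda$, and $\lambda$ crosses every curve.  So each half-leaf crosses every
curve infinitely often.  By Lemma \ref{ideal}(a) and \eqref{filling}, the ends of a leaf $\ell$ of $p^{-1}(\lambda)$
lie in $\A$.  By (L3) and (L1), $\ell$ is a limit of lines $\ell_n$ of curves $v_n$.  Regions of $v_n$ containing
$\ell_n$ approach both ends of $\ell$, so these ends have the same image by Proposition \ref{converge}.  Applying this
to each side of a polygon proves the first statement.

Now suppose $\partial \Phi(x) = \partial \Phi(y)$ with $x \neq y$, and fix $k$.  Take regions $U_n \in \X(H_k(x))$
approaching $x$ and $U_n' \in \X(H_k(y))$ approaching $y$.  Put $t = d(U_1,U_1') + 2\delta + 1$.  The two sequences have
the same limit, so $(U_n \cdot U_n')_{U_1} > t + 2\delta$ for some $n$.  By Proposition \ref{convex}, there is a geodesic
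quadrilateral $U_1,U_n,U_n',U_1'$ whose sides $[U_1,U_n]$ and $[U_1',U_n']$ have their vertices in $\X(H_k(x))$ and
$\X(H_k(y))$, respectively.

Let $W_k$ be the vertex of $[U_1,U_n]$ at distance $t$ from $U_1$.  It is more than $2\delta$ from $[U_1,U_1']$ by the
choice of $t$, and more than $2\delta$ from $[U_n,U_n']$ by (H2).  By (H3) it is within $2\delta$ of a vertex $W_k'$ of
$[U_1',U_n']$.

As $k \to \infty$, the $W_k$ approach $x$ and the $W_k'$ approach $y$.  Proposition \ref{limit}(b) gives an ending
lamination $\lambda$ not crossed by $[y,x]$.  Thus $[y,x]$ is a leaf of $p^{-1}(\lambda)$ or a diagonal of a
complementary polygon.
\end{proof}

\subsection{Surjectivity and the quotient topology.}

The bound in Proposition \ref{limit}(a) yields a converse to Proposition \ref{converge}.

\begin{proposition} \label{converse}
If regions $U_n$ approach $x \in \partial \HH$ and converge to a point $\xi \in \partial \C(S,z)$, then $x \in \A$ and
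$\partial \Phi(x) = \xi$.
\end{proposition}

\begin{proof}
By Proposition \ref{converge}, it is enough to show that $x \in \A$.  Suppose instead that $x$ is an ideal point of a
region $U$.  Put $t = 3\delta + 7$, and discard finitely many terms so that $(U_m \cdot U_n)_U \geq t$ for all $m,n$.
Let $W$ be the vertex at distance $t$ from $U$ on a geodesic $[U,U_1]$.

For each $k$, the set $\X(H_k(x))$ contains $U$ and some $U_n$.  By Proposition \ref{convex}, it contains the vertices
of a geodesic joining them.  Let $W_k$ be the vertex of this geodesic at distance $t$ from $U$.  The $W_k$ approach
$x$, and $d(W,W_k) \leq \delta$ by (H1).  By Proposition \ref{limit}(a), $x$ is an ideal point of a region $U'$ with
$d(U',W) \leq 3\delta + 3$.  Lemma \ref{ideal}(b) now gives the contradiction
\[ 3\delta + 7 = d(U,W) \leq d(U,U') + d(U',W) \leq 3\delta + 6. \qedhere \]
\end{proof}

\begin{theorem} \label{closed}
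The map $\partial \Phi:\A \to \partial \C(S,z)$ is onto and closed.
\end{theorem}

\begin{proof}
Given $\xi \in \partial \C(S,z)$, choose regions $U_n \to \xi$.  Regions are unbounded, so we can pick $x_n \in U_n$
leaving every compact subset of $\HH$.  A subsequence converges to some $x \in \partial \HH$, and Proposition
\ref{converse} gives $x \in \A$ and $\partial \Phi(x) = \xi$.

Next let $F$ be closed in $\A$, and suppose that $x_n \in F$ and $\partial \Phi(x_n) \to \xi \in \partial \C(S,z)$.
Pass to a subsequence with $x_n \to x \in \partial \HH$.  The regions provided by \eqref{diagonal} approach $x$ and
converge to $\xi$.  By Proposition \ref{converse}, $x \in \A$ and $\partial \Phi(x) = \xi$.  Since $F$ is closed in
$\A$, it contains $x$.  Hence $\xi \in \partial \Phi(F)$.
\end{proof}

All parts of the main theorem are now in place.

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{existence} provides the extension.  It is unique and equivariant because $\HH$ is dense in $\HH \cup \A$,
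the target is Hausdorff, and $\Phi_v$ is equivariant.  The definition of $\partial \Phi$ in Proposition \ref{converge}
does not involve $v$.  A continuous closed surjection is a quotient map, so Theorem \ref{closed} gives the rest of part
2.  Part 3 is Proposition \ref{fibers}.
\end{proof}

\subsection{The action of $\Mod(S,z)$.}

A diffeomorphism $\phi$ of $(S,z)$ acts on $\partial \HH$ by the boundary values of its lift fixing $\widetilde z$.
This is Nielsen's action of $\Mod(S,z)$ on the circle.

\begin{proof}[Proof of Theorem \ref{equivariance}]
Let the region $U$ correspond to $u = f^{-1}(v)$.  As $\widetilde f$ is the identity at infinity, $U$ has the same
ideal points as the component of $\HH - p^{-1}(u)$ containing $\widetilde z$.  Hence $\phi$ carries the ideal points of
$U$ onto those of the vertex $\phi(U)$.  By \eqref{filling}, it preserves $\A$.

Let $x \in \A$.  Orbits of $\pi_1(S)$ are dense in $\partial \HH$, so there are regions $U_n$ with ideal points
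$x_n \to x$.  The $U_n$ approach $x$ and the $\phi(U_n)$ approach $\phi(x)$.  Therefore
$\partial \Phi(\phi(x)) = \lim \phi(U_n) = \phi(\partial \Phi(x))$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Paths in the boundary.}
%%%%%%%%%%%%%%%%%%%%%%

As in \cite[Section 4]{lms}, paths come from a single ending lamination $\lambda$.  Here we use it to extend
$\partial \Phi$ across the disk.  Call each leaf and each closed complementary polygon of $p^{-1}(\lambda)$ a
\textit{piece}.  The pieces cover $\HH$, and two which meet share a leaf.  By Proposition \ref{fibers}, we may define
\[ \Psi:\HH \cup \A \to \partial \C(S,z) \]
to equal $\partial \Phi$ on $\A$, and to send each piece to the common image of its ideal points.

\begin{lemma} \label{disk}
The map $\Psi$ is continuous.
\end{lemma}

\begin{proof}
As $\partial \Phi$ is continuous, we need only consider points $q_n \in \HH$ converging to some $q \in \HH \cup \A$.
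Let $P_n$ be a piece containing $q_n$.

Suppose $q \in \A$.  A piece is the convex hull of its ideal points, so if it meets $H_k(q)$ then one of them lies in
the closure of $H_k(q)$.  Thus the $P_n$ have ideal points $y_n \to q$, and $\Psi(q_n) = \partial \Phi(y_n) \to \Psi(q)$.

Suppose $q \in \HH$, and let $y_n$ be any ideal point of $P_n$.  For each accumulation point $y$ of $\{y_n\}$, the ray
$[q,y]$ does not cross $\lambda$, and so lies in a piece.  Hence $y \in \A$ and $\partial \Phi(y) = \Psi(q)$.  Again
$\Psi(q_n) = \partial \Phi(y_n) \to \Psi(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connected}]
The continuous map $\Psi$ restricts on $\A$ to a quotient map onto $\partial \C(S,z)$, so it is itself a quotient map.
In the disk model, $\HH \cup \A$ is a convex subset of the Euclidean plane.  It is therefore path-connected and locally
path-connected, and both properties pass to quotients.
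\end{proof}

\end{document}
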